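\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Index Theorem in Relative K-Theory\\ for First-Order Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With a view to bifurcation of homoclinic orbits, Skiba, Strzelecki and Waterstraat recently expressed the index bundle of a family of first-order systems in $\R^d$ by its stable and unstable bundles. We derive their formula directly from the definition of the index bundle. The functions that are constant on one short interval and zero elsewhere form a $d$-dimensional space that is transversal to all operators of the family. For this space, variation of constants shows that the two sides of the formula are represented by isomorphic triples. The same computation proves that the operators are Fredholm.
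\end{abstract}

\section{Introduction}
When homoclinic solutions of a nonlinear system branch off the zero solution, this can often be detected from the linearised equations
\begin{equation}\label{lin}
\dot x(t)=A_\lambda(t)x(t),\qquad \lim_{t\to\pm\infty}x(t)=0.
\end{equation}
The solutions of \eqref{lin} form the kernel of the operator
\begin{equation}\label{L}
L_\lambda:H^1(\R,\R^d)\to L^2(\R,\R^d),\qquad L_\lambda x=\dot x-A_\lambda(\cdot)x,
\end{equation}
and their initial values form the intersection of the unstable space $E^u_\lambda(0)$ and the stable space $E^s_\lambda(0)$. Bifurcation invariants such as the parity of Fitzpatrick and Pejsachowicz \cite{FP} are defined in terms of the operators, whereas the two subspaces of $\R^d$ are what one can compute in examples. An index theorem translates between them.

For asymptotically hyperbolic systems, such theorems were found by Pejsachowicz \cite{Pej} when $\lambda$ runs through a circle, and by Hu and Portaluri \cite{HP} when it runs through an interval. P\"otzsche and Skiba \cite{PS} related the parity to the Evans function. Skiba, Strzelecki and Waterstraat \cite{SSW} then treated systems with exponential dichotomies on both half-lines over a compact connected space $\Lambda$, where $L_\lambda$ is invertible on a closed subset $\Lambda_0\neq\emptyset$. Their main result \cite[Thm.~3.3]{SSW} is the formula
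\begin{equation}\label{formula}
\ind(L)=[E^u(0)\oplus E^s(0),\Theta(\R^d),\cL]\in\KO(\Lambda,\Lambda_0),\qquad \cL_\lambda(u,v)=u-v.
\end{equation}
Their proof, the only one we are aware of, passes through two auxiliary families of boundary value problems with parameter-dependent domains.

Our purpose is to prove \eqref{formula} in the same generality without modifying the family $L$. The class $\ind(L)$ is represented by the restrictions $L_\lambda:L_\lambda^{-1}(V)\to V$, where $V$ is any finite dimensional space transversal to the ranges. We take for $V$ the constant forcing terms that act only during a short time $[0,\varepsilon]$. Exactly one of them steers a given solution of $\dot x=A_\lambda(t)x$ to another given solution. This has two consequences. Firstly, solutions of $\dot x-A_\lambda(t)x=f$ on the two half-lines can be joined after changing $f$ by an element of $V$, so that $V$ is transversal. Secondly, an element of $L_\lambda^{-1}(V)$ amounts to an arbitrary pair $(u,v)\in E^u_\lambda(0)\oplus E^s_\lambda(0)$, and the forcing that it needs is $u-v$ up to an invertible matrix. This is \eqref{formula}.

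Section 2 fixes the definitions and proves the two classical facts on dichotomies that we use. In Section 3 we state the theorem, describe what our argument owes to earlier work, and give the proof. Section 4 carries out the construction in an example.

\section{Preliminaries}
We write $R(T)$ and $N(T)$ for the range and the kernel of a linear map $T$, and we set $\R^+_0=[0,\infty)$ and $\R^-_0=(-\infty,0]$.

\subsection{Exponential Dichotomies on Half-Lines}
Let $A:\R\to\Mat(d,\R)$ be bounded and continuous. Let $\Phi$ be the solution of $\dot\Phi=A(t)\Phi$, $\Phi(0)=I_d$, and put $\Phi(t,s)=\Phi(t)\Phi(s)^{-1}$. The stable and unstable spaces are
\[
E^s(0)=\{\xi\in\R^d:\lim_{t\to+\infty}\Phi(t)\xi=0\},\qquad
E^u(0)=\{\xi\in\R^d:\lim_{t\to-\infty}\Phi(t)\xi=0\}.
\]
An \emph{exponential dichotomy} of $\dot x=A(t)x$ on $J\in\{\R^-_0,\R^+_0,\R\}$ consists of projections $P(t)=\Phi(t)P(0)\Phi(t)^{-1}$ and constants $K\geq1$, $\alpha>0$ such that
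\begin{equation}\label{ED}
\|\Phi(t,s)P(s)\|\leq Ke^{-\alpha(t-s)},\qquad
\|\Phi(s,t)(I_d-P(t))\|\leq Ke^{-\alpha(t-s)}
\end{equation}
for all $s\leq t$ in $J$. The following lemma and its proof are standard (cf.\ \cite{Coppel}).

\begin{lemma}\label{half}
Suppose that $\dot x=A(t)x$ has an exponential dichotomy on $J=\R^+_0$ or $J=\R^-_0$.
\begin{enumerate}
\item[(i)] If $J=\R^+_0$, then $R(P(0))=\{\xi:\Phi(\cdot)\xi\in H^1(J,\R^d)\}=E^s(0)$.\\
If $J=\R^-_0$, then $N(P(0))=\{\xi:\Phi(\cdot)\xi\in H^1(J,\R^d)\}=E^u(0)$.
\item[(ii)] For every $f\in L^2(J,\R^d)$ there is some $x\in H^1(J,\R^d)$ with $\dot x-A(\cdot)x=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J=\R^+_0$. If $\xi\in R(P(0))$, then $\Phi(t)\xi$ and its derivative $A(t)\Phi(t)\xi$ decay exponentially, and so $\Phi(\cdot)\xi\in H^1(J,\R^d)$. This in turn implies $\xi\in E^s(0)$, because $H^1$-functions vanish at infinity. Finally, if $\xi\in E^s(0)$, then
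\[
|(I_d-P(0))\xi|=|\Phi(0,t)(I_d-P(t))\Phi(t)\xi|\leq K|\Phi(t)\xi|\to0\quad\text{as }t\to\infty,
\]
whence $\xi\in R(P(0))$. For $J=\R^-_0$, reverse time and exchange $P$ and $I_d-P$.

(ii) For $t\in J$ put
\[
x(t)=\int_{J\cap(-\infty,t]}\Phi(t,s)P(s)f(s)\,ds-\int_{J\cap[t,\infty)}\Phi(t,s)(I_d-P(s))f(s)\,ds.
\]
By \eqref{ED}, the integrals converge and $|x(t)|\leq K\int_Je^{-\alpha|t-s|}|f(s)|\,ds$. Thus $x\in L^2(J,\R^d)$ by Young's inequality. The function $\Phi^{-1}x$ is locally absolutely continuous with derivative $\Phi^{-1}Pf+\Phi^{-1}(I_d-P)f=\Phi^{-1}f$. Hence $\dot x=Ax+f$, which belongs to $L^2(J,\R^d)$.
\end{proof}

\subsection{Relative $K$-Theory and the Index Bundle}\label{sec-K}
From topology we only need the definitions of the terms in \eqref{formula}. Let $\Lambda$ be compact, let $\Lambda_0\subset\Lambda$ be closed, and let $\Theta(V)$ denote the product bundle $\Lambda\times V$. The group $\KO(\Lambda,\Lambda_0)$ consists of classes $[E_0,E_1,h]$, where $h:E_0\to E_1$ is a morphism of real vector bundles over $\Lambda$ that is invertible over $\Lambda_0$. Two triples are \emph{isomorphic} if there are bundle isomorphisms $e:E_0\to E_0'$ and $m:E_1\to E_1'$ with $h'\circ e=m\circ h$ over $\Lambda_0$. They define the same class if they become isomorphic after adding triples whose morphisms are invertible everywhere. Recall that a continuous map of vector bundles which is a linear isomorphism on each fibre is a bundle isomorphism.

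Let $X,Y$ be Banach spaces and let $L_\lambda:X\to Y$, $\lambda\in\Lambda$, be a norm-continuous family of Fredholm operators of index $0$ that are invertible for $\lambda\in\Lambda_0$. If $V\subset Y$ is finite dimensional and \emph{transversal}, i.e.,
\begin{equation}\label{trans}
R(L_\lambda)+V=Y,\qquad\lambda\in\Lambda,
\end{equation}
then $E(L,V)=\{(\lambda,x)\in\Lambda\times X:L_\lambda x\in V\}$ is a vector bundle, and the class
\begin{equation}\label{defind}
\ind(L):=[E(L,V),\Theta(V),L|_{E(L,V)}]\in\KO(\Lambda,\Lambda_0)
\end{equation}
is the same for all such $V$. This class is the \emph{index bundle} of $L$ (see \cite{W11} and \cite[\S2.1]{W15}).

\section{The Family Index Theorem}

\subsection{The Differential Operators and the Index Theorem}
Let $\Lambda$ be compact and connected, and let $A:\Lambda\times\R\to\Mat(d,\R)$ be continuous with each $A_\lambda=A(\lambda,\cdot)$ bounded. By Gronwall's inequality, the fundamental matrix $\Phi_\lambda(t)$ is continuous in $(\lambda,t)$. As in \cite{SSW}, the operators \eqref{L} are understood to depend norm-continuously on $\lambda$, since this is part of the definition of $\ind(L)$ (see Remark \ref{rem}). The hypotheses of \cite[Thm.~3.3]{SSW} are the following.
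\begin{enumerate}
\item[(A1)] Each equation $\dot x=A_\lambda(t)x$ has exponential dichotomies on $\R^+_0$ and on $\R^-_0$, whose projections $P^+_\lambda(0)$ and $P^-_\lambda(0)$ depend continuously on $\lambda$.
\item[(A2)] For all $\lambda$ in a non-empty closed set $\Lambda_0\subset\Lambda$, the equation has an exponential dichotomy on $\R$.
\end{enumerate}
By (A1) and Lemma \ref{half}(i), the spaces $E^u_\lambda(0)=N(P^-_\lambda(0))$ and $E^s_\lambda(0)=R(P^+_\lambda(0))$ are the fibres of vector bundles $E^u(0)$ and $E^s(0)$. On their direct sum, which is a subbundle of $\Theta(\R^{2d})$, we have the morphism
\[
\cL:E^u(0)\oplus E^s(0)\to\Theta(\R^d),\qquad\cL_\lambda(u,v)=u-v.
\]
If $\lambda\in\Lambda_0$, we can apply Lemma \ref{half}(i) to the two restrictions of the dichotomy in (A2). Then $E^u_\lambda(0)$ and $E^s_\lambda(0)$ are the kernel and the range of a single projection, and so $\cL_\lambda$ is invertible. Since $\Lambda$ is connected and $\Lambda_0\neq\emptyset$, it follows that
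\begin{equation}\label{dim}
\dim E^u_\lambda(0)+\dim E^s_\lambda(0)=d,\qquad\lambda\in\Lambda.
\end{equation}

\begin{theorem}[Skiba, Strzelecki, Waterstraat]\label{main}
Assume (A1) and (A2). Then all $L_\lambda$ are Fredholm of index $0$, they are invertible for $\lambda\in\Lambda_0$, and
\[
\ind(L)=[E^u(0)\oplus E^s(0),\Theta(\R^d),\cL]\in\KO(\Lambda,\Lambda_0).
\]
\end{theorem}

\subsection{Comparison to Earlier Work}
The proof in \cite{SSW} quotes the Fredholm property and then replaces $L$ by boundary value problems on a compact interval, whose domains form a Banach bundle. To see that this preserves the index bundle, the authors determine the adjoints of both families, build transversal spaces from the kernels of the adjoints, and deform a triangular operator matrix. They next conjugate the boundary value problems to $d/dt$, and finally compute the index bundle of the latter family with the constant functions as transversal space.

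That last step is the closest precursor of our argument. What we add is that the constant functions on a \emph{short} interval, extended by zero, already do the job for $L$ itself. All preceding reductions can therefore be omitted, and with them the adjoints, the Banach bundles, the homotopy invariance and the logarithmic property of the index bundle. The conclusion is also slightly more precise, as we obtain an isomorphism of triples over all of $\Lambda$ without any stabilisation.

For a single operator, the analysis below is classical. That dichotomies on the half-lines imply the Fredholm property is due to Palmer \cite{Palmer}. Abbondandolo and Majer \cite[Thm.~5.1]{AM} described the Fredholm property and the index by the pair of stable and unstable spaces for asymptotically hyperbolic systems in Hilbert spaces; see \cite{Garrisi} for Banach spaces. We borrow from this line of work the device of adjusting a solution by a compactly supported forcing term $\varphi w$ for which $\int\varphi\,\Phi^{-1}$ is invertible. None of these theorems is used in the proof.

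\subsection{Proof of the Index Theorem}
We choose a space $V$, check that it is transversal, and compute its preimage.

\subsubsection*{Step I: The space $V$}
As $\Phi_\lambda(0)=I_d$ and $\Lambda$ is compact, there is some $\varepsilon>0$ such that $\|\Phi_\lambda(s)^{-1}-I_d\|\leq\frac12$ for all $\lambda\in\Lambda$ and $s\in[0,\varepsilon]$. Let $\varphi$ be equal to $1/\varepsilon$ on $[0,\varepsilon]$ and to $0$ elsewhere, and put
\[
V=\{\varphi w:w\in\R^d\}\subset L^2(\R,\R^d),\qquad
S_\lambda=\frac1\varepsilon\int_0^\varepsilon\Phi_\lambda(s)^{-1}\,ds.
\]
The matrices $S_\lambda$ depend continuously on $\lambda$, and they are invertible because $\|S_\lambda-I_d\|\leq\frac12$.

Fix $\lambda\in\Lambda$. For $u,w\in\R^d$, the unique locally absolutely continuous solution of $\dot y-A_\lambda y=\varphi w$, $y(0)=u$, is
\begin{equation}\label{key}
y_{u,w}(t)=\Phi_\lambda(t)\Big(u+\int_0^t\varphi(s)\Phi_\lambda(s)^{-1}w\,ds\Big)
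=\begin{cases}
\Phi_\lambda(t)u,&t\leq0,\\
\Phi_\lambda(t)(u+S_\lambda w),&t\geq\varepsilon.
\end{cases}
\end{equation}

\subsubsection*{Step II: $R(L_\lambda)+V=L^2(\R,\R^d)$}
Let $f\in L^2(\R,\R^d)$. By Lemma \ref{half}(ii), the equation $\dot x-A_\lambda x=f$ has solutions $x_\pm\in H^1(\R^\pm_0,\R^d)$ on the two half-lines. Put $u=x_-(0)-x_+(0)$ and $w=-S_\lambda^{-1}u$. Then $y_{u,w}$ vanishes on $[\varepsilon,\infty)$ by \eqref{key}. Hence both pieces of
\[
x=\begin{cases}
x_-&\text{on }\R^-_0,\\
x_++y_{u,w}&\text{on }\R^+_0
\end{cases}
\]
are of class $H^1$, and they agree at $0$. Thus $x\in H^1(\R,\R^d)$ and $f=L_\lambda x-\varphi w\in R(L_\lambda)+V$.

\subsubsection*{Step III: $\ind(L)=[E^u(0)\oplus E^s(0),\Theta(\R^d),\cL]$}
The space $L_\lambda^{-1}(V)$ consists of those $y_{u,w}$ that lie in $H^1(\R,\R^d)$. By \eqref{key} and Lemma \ref{half}(i), these are the ones for which
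\[
u\in E^u_\lambda(0)\qquad\text{and}\qquad v:=u+S_\lambda w\in E^s_\lambda(0).
\]
As $S_\lambda$ is invertible, each pair $(u,v)$ arises from exactly one pair $(u,w)$. Therefore the vertical maps in the diagram
\begin{equation}\label{square}
\vcenter{\xymatrix{
L_\lambda^{-1}(V)\ar[r]^-{L_\lambda}\ar[d]_{e_\lambda}&V\ar[d]^{m_\lambda}\\
E^u_\lambda(0)\oplus E^s_\lambda(0)\ar[r]^-{\cL_\lambda}&\R^d
}}
\qquad\quad
\begin{aligned}
e_\lambda(x)&=\big(x(0),\Phi_\lambda(\varepsilon)^{-1}x(\varepsilon)\big),\\
m_\lambda(\varphi w)&=-S_\lambda w,
\end{aligned}
\end{equation}
are isomorphisms, where we use that $e_\lambda(y_{u,w})=(u,v)$ by \eqref{key}. The diagram commutes because $L_\lambda y_{u,w}=\varphi w$ and $u-v=-S_\lambda w$.

Since $N(L_\lambda)\subset L_\lambda^{-1}(V)$, we get from \eqref{square} and Step II
\[
N(L_\lambda)\cong N(\cL_\lambda),\qquad
L^2(\R,\R^d)/R(L_\lambda)\cong V/(V\cap R(L_\lambda))\cong\R^d/R(\cL_\lambda).
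\]
So $L_\lambda$ is Fredholm, its index is $0$ by \eqref{dim}, and it is invertible whenever $\cL_\lambda$ is, in particular on $\Lambda_0$. Hence $\ind(L)$ is defined, and by Step II it is given by \eqref{defind} for our space $V$.

Finally, point evaluations are continuous on $H^1(\R,\R^d)$, and $\Phi_\lambda(\varepsilon)^{-1}$ and $S_\lambda$ are continuous in $\lambda$. Thus the maps $e_\lambda$ and $m_\lambda$ form bundle isomorphisms, and \eqref{square} yields
\[
\ind(L)=[E(L,V),\Theta(V),L|_{E(L,V)}]=[E^u(0)\oplus E^s(0),\Theta(\R^d),\cL].
\]
This proves Theorem \ref{main}.\qed

\begin{remark}\label{rem}
The norm-continuity of $L$ is not listed among the hypotheses in \cite{SSW}, but it is presupposed by the symbol $\ind(L)$ and invoked in Step II of the proof given there. It holds if $\lambda\mapsto A_\lambda$ is continuous in the supremum norm. Joint continuity of $A$ does not imply it, as $A_\lambda(t)=-2+\sin(\lambda t)$ shows at $\lambda=0$. We have used it only to have the definition \eqref{defind} at our disposal. Without it, Step II and \eqref{square} remain valid, and \eqref{key} shows that $e$ is a homeomorphism if the functions in $E(L,V)$ carry the topology of locally uniform convergence. In this sense the two triples are isomorphic even then.
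\end{remark}

\section{An Example}
We illustrate the construction by a special case of the systems in \cite[\S4]{SSW}. Let $a:\R\to[-1,0]$ be continuous, equal to $0$ on $[0,1]$ and equal to $-1$ outside a compact set. For $\theta\in\Lambda=[0,\pi]$, put $A_\theta(t)=a(t)B_\theta$ if $t\leq0$ and $A_\theta(t)=a(t)C_\theta$ if $t\geq0$, where
\[
B_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\-\sin\theta&-\cos\theta\end{pmatrix},\qquad
C_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\\sin\theta&-\cos\theta\end{pmatrix}.
\]
Then $E^u_\theta(0)=N(B_\theta+I_2)$ is spanned by $(\sin\frac\theta2,\cos\frac\theta2)$, and $E^s_\theta(0)=N(C_\theta-I_2)$ by $(\cos\frac\theta2,\sin\frac\theta2)$. We may take $\varepsilon=1$, which gives $S_\theta=I_2$. With $b(t)=\int_0^ta(s)\,ds$, the element of $L_\theta^{-1}(V)$ that belongs to $(u,v)\in E^u_\theta(0)\oplus E^s_\theta(0)$ is
\[
x(t)=\begin{cases}
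e^{-b(t)}u,&t\leq0,\\
(1-t)u+tv,&0\leq t\leq1,\\
e^{b(t)}v,&t\geq1,
\end{cases}
\]
and $L_\theta x=\varphi\,(v-u)$, in accordance with \eqref{square}. In the above frames, $\det\cL_\theta=\cos\theta$. As this has opposite signs at the two points of $\Lambda_0=\{0,\pi\}$, the class $\ind(L)$ is the non-zero element of $\KO([0,\pi],\{0,\pi\})\cong\mathbb Z_2$, as was found in \cite{SSW}.

\begin{thebibliography}{99}
\bibitem{AM} A. Abbondandolo, P. Majer, \emph{Ordinary differential operators in Hilbert spaces and Fredholm pairs}, Math. Z. 243 (2003), 525--562.

\bibitem{Coppel} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem{FP} P. M. Fitzpatrick, J. Pejsachowicz, \emph{Orientation and the Leray--Schauder theory for fully nonlinear elliptic boundary value problems}, Mem. Amer. Math. Soc., no. 483, 1993.

\bibitem{Garrisi} D. Garrisi, \emph{Ordinary differential equations in Banach spaces and the spectral flow}, arXiv:0803.1685.

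\bibitem{HP} X. Hu, A. Portaluri, \emph{Bifurcation of heteroclinic orbits via an index theory}, Math. Z. 292 (2019), 705--723.

\bibitem{Palmer} K. J. Palmer, \emph{Exponential dichotomies and transversal homoclinic points}, J. Differential Equations 55 (1984), 225--256.

\bibitem{Pej} J. Pejsachowicz, \emph{Bifurcation of homoclinics}, Proc. Amer. Math. Soc. 136 (2008), 111--118.

\bibitem{PS} C. P\"otzsche, R. Skiba, \emph{Evans function, parity and nonautonomous bifurcations}, arXiv:2503.07221.

\bibitem{SSW} R. Skiba, D. Strzelecki, N. Waterstraat, \emph{An index theorem in relative K-theory for first-order systems}, arXiv:2603.20523.

\bibitem{W11} N. Waterstraat, \emph{The index bundle for Fredholm morphisms}, Rend. Sem. Mat. Univ. Politec. Torino 69 (2011), 299--315.

\bibitem{W15} N. Waterstraat, \emph{A family index theorem for periodic Hamiltonian systems and bifurcation}, Calc. Var. Partial Differential Equations 52 (2015), 727--753.
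\end{thebibliography}

\end{document}
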